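\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ImH}{\mathrm{Im}\,\mathbb{H}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\hK}{hyper-K\"ahler\ }

\begin{document}
\title{Taub-NUT deformations of general hyper-K\"ahler quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
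Hattori defined Taub-NUT deformations of \hK quotients by means of
Kronheimer's metric on $T^*G^\C$, and showed that they preserve the
holomorphic symplectic structure of quotients of the flat space $\HH^N$.
We prove this for quotients of any \hK manifold on which the action
complexifies, and we show that the action always complexifies if the manifold
is complete. The latter follows from a sharp linear growth estimate for
triholomorphic Killing fields. The quotients may be singular, and their
K\"ahler forms differ by $dd^c$ of a global continuous function.
Without Hattori's transitivity assumption on the groups, the original quotient
is still a closed complex subspace of the deformed one.
\end{abstract}

\section{Introduction}
\subsection{Taub-NUT deformations}
Let $(M,g,I_1,I_2,I_3)$ be a \hK manifold with K\"ahler forms
$\omega_j=g(I_j\cdot,\cdot)$. We view $M$ as a complex manifold by $I_1$. It
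then carries the Ricci-flat K\"ahler form $\omega_1$ and the holomorphic
symplectic form $\omega_\C=\omega_2+i\omega_3$.

On a noncompact manifold, $\omega_\C$ and the class of $\omega_1$ need not
determine a complete \hK metric. The basic example is LeBrun's observation
\cite{L} that the Taub-NUT space is isomorphic to $\C^2$ as a holomorphic
symplectic manifold. Deformations of this type were constructed from abelian
actions by Gibbons, Rychenkova and Goto \cite{GRG} and by Bielawski \cite{B}.
Nonabelian versions, based on Kronheimer's metric on $T^*G^\C$ \cite{K1}, are
due to Dancer \cite{D} and to Dancer and Swann \cite{DS3}.

Hattori \cite{Ha} gave one construction containing all of these, and extended
LeBrun's isomorphism to the deformations of quotients of $\HH^N$ by linear
actions. His construction makes sense for every \hK manifold with a
tri-Hamiltonian action. His proof, however, needs a global invariant K\"ahler
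potential which controls the complex moment map and satisfies a growth
condition \cite[Proposition 4.4]{Ha}. Later results of a similar kind work in
an algebraic setting. Nakajima and Takayama \cite{NT} describe bow varieties
as GIT quotients. Mayrand \cite{M1} proves a Kempf--Ness theorem for affine
varieties with a K\"ahler potential of sufficient growth, and applies it to
\hK quotients of $T^*G^\C$.

In this paper we show that no potential, growth condition or algebraic
structure is needed.

\subsection{Notation and main results}\label{notation}
Let a compact connected Lie group $H$ act on a connected \hK manifold $M$,
preserving the \hK structure, with an equivariant moment map
$\hat\mu:M\to\ImH\otimes\fh^*$. We say that the action \emph{complexifies} if
it extends to a holomorphic action of $H^\C$ on $(M,I_1)$.

Let $G$ be a compact connected Lie group and $\rho:H\to G\times G$ a
homomorphism. We extend $\rho$ holomorphically, and write $\rho(h)=(h_0,h_1)$
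and $\rho_*\xi=(\xi_0,\xi_1)$. Put
\[
K:=\{h\in H;\ h_0=h_1\},\qquad \mu:=\iota^*\circ\hat\mu,
\]
where $\iota:K\to H$ is the inclusion. The group $K$ is called $H_\rho$ in
\cite{Ha}. The uniqueness of the polar decomposition gives
$K^\C=\{h\in H^\C;\ h_0=h_1\}$, so there is an injective holomorphic map
\[
\bar\rho:H^\C/K^\C\to G^\C\cong(G^\C\times G^\C)/\Delta_{G^\C},
\qquad hK^\C\mapsto h_0h_1^{-1}.
\]
Let $N_G=T^*G^\C$ carry Kronheimer's metric, and let $\nu$ be the \hK moment
map of its $G\times G$-action. The diagonal action of $H$ on $M\times N_G$ has
the moment map $\sigma=\hat\mu+\rho^*\nu$. Denote by $Z_H\subset\fh^*$ the
fixed subspace of the coadjoint action. For $\zeta\in\ImH\otimes Z_H$ we
compare
\[
X:=\mu^{-1}(\iota^*\zeta)/K,\qquad X':=\sigma^{-1}(\zeta)/H .
\]
When $\bar\rho$ is surjective, $X'$ is Hattori's Taub-NUT deformation of $X$.

The \emph{strata} of $X$ and $X'$ are the connected components of the sets of
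points of a fixed orbit type. They are \hK manifolds \cite{DS2}, and we denote
their K\"ahler forms by $\bar\omega_j$ and $\bar\omega_j'$. If the action
complexifies, then $X$ and $X'$ are reduced complex spaces \cite{HL}. We use
$d^cf=-df\circ I_1$, so that $dd^c=2i\partial\bar\partial$.

\begin{thm}\label{main}
Assume that $M$ is complete, or that the $H$-action complexifies. For every
$\rho$ and every $\zeta\in\ImH\otimes Z_H$ there is a closed holomorphic
embedding $\psi:X\to X'$ with the following properties.
\begin{itemize}
\item[(i)] If $\bar\rho$ is surjective, then $\psi$ is a biholomorphism.
Conversely, if $X\neq\varnothing$ and $\psi$ is surjective, then $\bar\rho$ is
surjective.
\item[(ii)] Corresponding points have isomorphic stabilizers. Each stratum of
$X$ is mapped into a stratum of $X'$, and onto it if $\bar\rho$ is surjective.
\item[(iii)] There is a continuous function $f:X\to\R$, smooth on each
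stratum, such that on each stratum
\[
\psi^*\bar\omega_1'=\bar\omega_1+dd^cf,\qquad
\psi^*(\bar\omega_2'+i\bar\omega_3')=\bar\omega_2+i\bar\omega_3 .
\]
\end{itemize}
In particular, if $\bar\rho$ is surjective and $K$ acts freely on
$\mu^{-1}(\iota^*\zeta)$, then $X$ and $X'$ are smooth \hK manifolds which are
isomorphic as holomorphic symplectic manifolds. Both are complete if $M$ is.
\end{thm}

Theorem 1.1 of \cite{Ha} treats $M=\HH^N$, $H\subset Sp(N)$ and surjective
$\bar\rho$. It compares the forms when the action is free, and compares the
K\"ahler forms in de Rham cohomology. Some assumption on $M$ is necessary: in
Section \ref{ball} we show that the conclusion fails for the unit ball in
$\HH$.

The first alternative in Theorem \ref{main} is a special case of the second,
by the next result.

\begin{thm}\label{growth}
Let $M$ be a complete connected \hK manifold, $p\in M$, and let $V$ be a
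Killing field preserving $I_1,I_2,I_3$. Then
\[
r\longmapsto\frac1r\max_{\dist(p,x)\le r}|V_x|
\]
is nonincreasing on $(0,\infty)$. Consequently, every action of a compact
connected Lie group on $M$ preserving the \hK structure complexifies.
\end{thm}

The estimate is sharp, since the function is constant for linear vector fields
on $\HH^N$ and $p=0$. Complexifiability is a standing assumption in \cite{Ha},
and also in Mayrand's work \cite{M2} on the stratification and the local
structure of singular \hK quotients. By Theorem \ref{growth}, the results of
\cite{M2} apply to all complete \hK manifolds.

\subsection{Hyper-K\"ahler modifications}
For $H=G$ and $\rho(h)=(1,h)$, the space $X'$ is the modification
$M_{\rm mod}$ introduced by Dancer and Swann \cite[Section 5]{DS3}. They showed
that it is diffeomorphic to an open subset of $M$. The following was proved in
\cite{Ha} for quotients of $\HH^N$ with actions induced by linear ones.

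\begin{thm}\label{modification}
Let $M$ be a complete connected \hK manifold with a tri-Hamiltonian action of
a compact connected Lie group $G$. For each complex structure $\sum_j y_jI_j$,
$y\in S^2$, the manifolds $M_{\rm mod}$ and $M$ are isomorphic as holomorphic
symplectic manifolds.
\end{thm}

\subsection{Outline of the proof}
We follow the plan of \cite{Ha}. The complex moment map equation assigns to
each $x\in\mu_\C^{-1}(\iota^*\zeta_\C)$ a point
$\hat\psi(x)=(x,1,\eta(x))\in\sigma_\C^{-1}(\zeta_\C)$, where $\eta(x)$ is an
affine function of $\hat\mu_\C(x)$. One has to show that $x$ is polystable if
and only if $\hat\psi(x)$ is. The difficulty is that $\eta$ might grow along a
curve $e^{it\xi}x$ which destabilizes $x$. In that case the same $\xi$ would
not destabilize $\hat\psi(x)$.

We prove that this never happens. If $\hat\mu_\C$ grows along the curve, then
the curve lies on a holomorphic image of $\C^2$ inside the orbit, on which
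$\omega_\C$ is a nonzero constant form. This gives a Monge--Amp\`ere type lower
bound for the Kempf--Ness function, which forces its slope to tend to infinity.
The argument takes place in a single orbit and does not use completeness.
Theorem \ref{growth} is proved separately, by a maximum principle for
$|V|^{-2}$ along quaternionic lines.

In Section \ref{NG} we collect the properties of $N_G$. Section \ref{kahler}
deals with Kempf--Ness functions on K\"ahler manifolds. The two estimates just
described are proved in Section \ref{estimates}, and Theorem \ref{main} in
Section \ref{results}. Section \ref{examples} contains the proof of Theorem
\ref{modification} and examples.

\section{The hyper-K\"ahler manifold $T^*G^\C$}\label{NG}
For $\xi$ in the Lie algebra of a group acting on a manifold, put
$\xi^*_x=\frac{d}{dt}|_{t=0}e^{t\xi}x$. A moment map $m$ for a symplectic form
$\omega$ is equivariant and satisfies
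$d\langle m,\xi\rangle=\omega(\xi^*,\cdot)$. For a \hK moment map we write
$\mu_\C=\mu_2+i\mu_3$. The Lie algebra of each compact group is given an
invariant inner product, and $\fk\subset\fh$ has the induced one.

\subsection{Riemannian and holomorphic descriptions}
The manifold $N_G$ is the space of solutions
$T=(T_0,T_1,T_2,T_3):[0,1]\to\fg^4$ of Nahm's equations
\[
\dot T_j+[T_0,T_j]+[T_k,T_l]=0,\qquad (j,k,l)=(1,2,3),(2,3,1),(3,1,2),
\]
modulo gauge transformations which are trivial at both ends. Given $T$, choose
$u:[0,1]\to G^\C$ with $\dot uu^{-1}=-(T_0+iT_1)$, and put
\[
Q=u(0)u(1)^{-1},\qquad \eta=T_2(0)+iT_3(0).
\]
We identify $\fg^\C$ with its dual by the complex bilinear extension of the
inner product. The following facts are due to Kronheimer \cite{K1} and to
Dancer and Swann \cite{DS1}. For this formulation, including the last
identity, see \cite[Section 1.2]{M1}.

\begin{thm}\label{kronheimer}
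The $L^2$ metric makes $N_G$ a complete \hK manifold with a tri-Hamiltonian
$G\times G$-action. The map $[T]\mapsto(Q,\eta)$ is an isomorphism of
holomorphic symplectic manifolds $N_G\to T^*G^\C=G^\C\times\fg^\C$, under which
\[
(g_0,g_1)(Q,\eta)=(g_0Qg_1^{-1},\Ad_{g_0}\eta),\qquad
\nu_\C(Q,\eta)=(\eta,-\Ad_{Q^{-1}}\eta).
\]
The smooth $G\times G$-invariant function
\[
\mathcal E=\frac14\int_0^1\bigl(2|T_1|^2+|T_2|^2+|T_3|^2\bigr)ds
\]
satisfies $\omega_1=dd^c\mathcal E$ and
$\langle\nu_1,\xi\rangle=d\mathcal E(I_1\xi^*)$ for $\xi\in\fg\oplus\fg$.
\end{thm}

\subsection{A lower bound for the K\"ahler potential}
Let $L$ be a compact Lie group, possibly disconnected. We give
$L\backslash L^\C$ the right invariant metric for which a curve $Lg(t)$ with
$\dot gg^{-1}=a+ib$, $a,b\in\fl$, has speed $|b|$. It is an Hadamard manifold
whose geodesics are the curves $t\mapsto Le^{it\xi}g$, $\xi\in\fl$. We refer to
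\cite{BH} for the basic properties of such spaces. The exponential map does not
decrease distances, so
\begin{equation}\label{expand}
\dist(Le^{i\xi},Le^{i\xi'})\ge|\xi-\xi'|.
\end{equation}
If $C\subset L$ is a closed subgroup with Lie algebra $\fc$, then
$\Sigma_C=\{Ls;\ s\in C^\C\}$ is a closed, connected, totally geodesic
submanifold on which $C^\C$ acts transitively. The nearest point projection to
$\Sigma_C$ gives
\begin{equation}\label{mostow}
L^\C=L\exp(i\fc^\perp)\,C^\C,\qquad
\dist(Le^{i\xi},\Sigma_C)=|\xi|\quad(\xi\in\fc^\perp).
\end{equation}

\begin{lem}\label{lower}
The function $\delta(Q)=\dist(GQ,G)$ on $G^\C$ is $G\times G$-invariant, and
\[
\mathcal E(Q,\eta)\ge\tfrac12\delta(Q)^2,\qquad
\delta(e^{i\xi}e^{-i\xi'})\ge|\xi-\xi'|\quad(\xi,\xi'\in\fg).
\]
\end{lem}
\begin{proof}
The curve $Gu(s)$ has speed $|T_1(s)|$. By right invariance its endpoints are
at distance $\delta(Q)$, so $\delta(Q)^2\le\int_0^1|T_1|^2ds\le2\mathcal E$.
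The other assertions follow from right invariance and (\ref{expand}).
\end{proof}

\section{K\"ahler manifolds with complexified actions}\label{kahler}
In this section $(W,I,\omega)$ is a K\"ahler manifold with a holomorphic action
of $L^\C$. We assume that $L$ preserves $\omega$ and has a moment map $m$.
Completeness is not assumed. The material is essentially known, see
\cite{Ha,Mu,T}, but we give proofs in the generality we need.

We write $\Stab(x)$ for the stabilizer of $x$ in $L^\C$, and $L_x$ for its
stabilizer in $L$. A point $x$ is \emph{polystable} if $L^\C x$ meets
$m^{-1}(0)$, and \emph{semistable} if the closure of $L^\C x$ does. The set of
semistable points in a subset $A$ is denoted by $A^{ss}$.

\begin{thm}[\cite{HL,HMP}]\label{HL}
The set $W^{ss}$ is open. For $x\in W^{ss}$, the set
$\overline{L^\C x}\cap m^{-1}(0)$ is a single $L$-orbit $\pi(x)$. The space
$m^{-1}(0)/L$ has the structure of a reduced complex space with the following
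property. If $A\subset W$ is a closed $L^\C$-invariant analytic subset, then
$(A\cap m^{-1}(0))/L$ is a closed analytic subset, and
$\pi:A^{ss}\to(A\cap m^{-1}(0))/L$ is a categorical quotient by $L^\C$ in the
category of reduced complex spaces.
\end{thm}

The complex structure of a \hK quotient is defined by taking for $A$ the level
set of the complex moment map.

\subsection{Kempf--Ness functions and stability}
Define a smooth function $\Phi(g,x)=\Phi_x(g)$ on $L^\C\times W$ by
\[
\Phi_x(ke^{i\xi})=\int_0^1\langle m(e^{it\xi}x),\xi\rangle\,dt
\qquad(k\in L,\ \xi\in\fl).
\]
It satisfies the standard identities
\begin{gather}
\Phi_x(hg)=\Phi_{gx}(h)+\Phi_x(g),\label{cocycle}\\
\frac{d}{dt}\Phi_x(e^{it\xi}g)=\langle m(e^{it\xi}gx),\xi\rangle,\qquad
\frac{d^2}{dt^2}\Phi_x(e^{it\xi}g)=|\xi^*_{e^{it\xi}gx}|^2.\label{deriv}
\end{gather}
Thus $\Phi_x$ is a convex function on $L\backslash L^\C$, and $Lg$ is a minimum
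point if and only if $m(gx)=0$. If $\Phi_x$ vanishes on $\Stab(x)$, then it is
right $\Stab(x)$-invariant by (\ref{cocycle}).

\begin{lem}\label{stab}
If $m(x)=0$, then $\Stab(x)=(L_x)^\C$. If $x$ is polystable, then $\Phi_x$
vanishes on $\Stab(x)$.
\end{lem}
\begin{proof}
Let $m(x)=0$ and $s=ke^{i\xi}\in\Stab(x)$. The function
$\langle m(e^{it\xi}x),\xi\rangle$ vanishes at $t=0$ and $t=1$, so $\xi^*_x=0$
by (\ref{deriv}). Hence $k\in L_x$ and $\Phi_x(s)=0$. For another point $gx$ of
the orbit, (\ref{cocycle}) gives
$\Phi_{gx}(gsg^{-1})=\Phi_x(gs)-\Phi_x(g)=0$.
\end{proof}

Two geodesic rays $c,c'$ are \emph{asymptotic} if $\dist(c(t),c'(t))$ is
bounded for $t\ge0$. From each point of an Hadamard manifold there starts a ray
asymptotic to a given one. The next lemma says that the slope of a convex
function depends only on the point at infinity; compare \cite{KLM}.

\begin{lem}\label{rays}
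Let $F$ be a continuous convex function on an Hadamard manifold, let $c,c'$ be
asymptotic rays, and let $s\in\R$. If $F(c(t))\le F(c(0))+st$ for all $t\ge0$,
then $F(c'(t))\le F(c'(0))+st$ for all $t\ge0$.
\end{lem}
\begin{proof}
Let $c_T:[0,T]\to$ (the manifold) be the geodesic from $c'(0)$ to $c(T)$. The
convexity of the distance and of $F$ gives, for $t\le T$,
\begin{align*}
\dist(c_T(t),c'(t))&\le\tfrac tT\,\dist(c(T),c'(T)),\\
F(c_T(t))&\le(1-\tfrac tT)F(c'(0))+\tfrac tT\bigl(F(c(0))+sT\bigr).
\end{align*}
Fix $t$ and let $T\to\infty$.
\end{proof}

The following criterion is a variant of \cite[Proposition 3.2]{Ha}.

\begin{prop}\label{criterion}
Assume that $\Stab(x)=C^\C$ for a closed subgroup $C\subset L$, and that
$\Phi_x$ vanishes on $C^\C$. Then $x$ is polystable if and only if there is no
nonzero $\xi\in\fc^\perp$ for which $\Phi_x(e^{it\xi})$ is bounded above on
$t\ge0$.
\end{prop}
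\begin{proof}
Suppose that $x$ is not polystable. By (\ref{mostow}) and the
$C^\C$-invariance, $\Phi_x$ has a minimizing sequence $e^{i\xi_n}$ with
$\xi_n\in\fc^\perp$ and $\Phi_x(e^{i\xi_n})\le0$. There is no minimum point, so
$|\xi_n|\to\infty$. If $\xi$ is a limit point of $\xi_n/|\xi_n|$, then
$\Phi_x(e^{it\xi})\le0$ for all $t\ge0$ by convexity.

Conversely, let $m(gx)=0$, and let $\Phi_x$ be bounded above along
$c(t)=Le^{it\xi}$ with $0\ne\xi\in\fc^\perp$. By convexity $\Phi_x$ is
nonincreasing along $c$. Let $c'(t)=Le^{it\beta}g$ be asymptotic to $c$. Since
$Lg$ is a minimum point, Lemma \ref{rays} shows that $\Phi_x$ is constant along
$c'$. Hence $\beta^*_{gx}=0$, and $s_t=g^{-1}e^{it\beta}g$ lies in $C^\C$. Then
$c'(t)=Lgs_t$ stays within the distance $\dist(Lg,L)$ of $\Sigma_C$. So $c$
stays at a bounded distance from $\Sigma_C$, which contradicts (\ref{mostow}).
\end{proof}

\subsection{K\"ahler forms on quotients}
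\begin{lem}\label{ddc}
Let $\alpha:L^\C\times W\to W$ be the action and $p:L^\C\times W\to W$ the
projection. Then $\alpha^*\omega=p^*\omega+dd^c\Phi$.
\end{lem}
\begin{proof}
All terms are invariant under left translation by $L$. So it suffices to work
on $B\times W$, where $B$ is a small neighborhood of a point $\gamma(1)$ and
$\gamma$ is a smooth path in $L^\C$ with $\gamma(0)=1$. Write the points of $B$
as $\gamma(1)e^w$ with small $w\in\fl^\C$, and put $g_t=\gamma(t)e^{tw}$. The
maps $F_t=g_t\cdot p:B\times W\to W$ are holomorphic, with $F_0=p$ and
$F_1=\alpha$.

Write $\dot g_tg_t^{-1}=a+ib$ with $\fl$-valued functions $a,b$. Since $a+ib$
is holomorphic, we have $da+d^cb=0$. Put $m_t=m\circ F_t$. Cartan's formula
gives $\frac{d}{dt}F_t^*\omega=d\theta$, where
\begin{align*}
\theta=\omega(a^*+Ib^*,dF_t(\cdot))
&=\langle dm_t,a\rangle+\langle d^cm_t,b\rangle\\
&=d\langle m_t,a\rangle+d^c\langle m_t,b\rangle .
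\end{align*}
Moreover $\langle m_t,b\rangle=\frac d{dt}\Phi(g_t,p)$ by (\ref{deriv}).
Integration over $0\le t\le1$ gives the assertion.
\end{proof}

We deduce a version of the formula for reduced K\"ahler potentials in
\cite{HKLR,BG}.

\begin{prop}\label{reduced}
Let $s:U\to W$ be a holomorphic map from a complex manifold. Assume that all
the points $s(u)$ are polystable and have the same stabilizer in $L^\C$. Then
$\kappa(u)=\inf\Phi_{s(u)}$ is smooth. Near each point of $U$ there is a smooth
$L^\C$-valued map $g$ such that $\tilde s=g\cdot s$ takes values in
$m^{-1}(0)$, and
\[
\tilde s^*\omega=s^*\omega+dd^c\kappa .
\]
\end{prop}
\begin{proof}
To construct $g$ near $u_0$, we may translate $s$ by a fixed element of $L^\C$
and assume $m(s(u_0))=0$. The common stabilizer is then $C^\C$ with
$C\subset L$. For $u=u_0$, the function $\xi\mapsto\Phi_{s(u)}(e^{i\xi})$ on
$\fc^\perp$ has a critical point at $0$, with the positive definite Hessian
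$|\xi^*_{s(u_0)}|^2$. The implicit function theorem gives critical points
$\xi(u)$ depending smoothly on $u$. By Lemma \ref{stab}, $\Phi_{s(u)}$ is
invariant under $L$ on the left and $C^\C$ on the right. The map
\[
L\times\fc^\perp\times C^\C\to L^\C,\qquad(k,\xi,c)\mapsto ke^{i\xi}c,
\]
is a submersion near $(1,0,1)$. So $g(u)=e^{i\xi(u)}$ is a critical point of
$\Phi_{s(u)}$ on $L^\C$, as required.

We return to the original $s$ and put $\Gamma=(g,s)$. Then
$\kappa=\Phi\circ\Gamma$ is smooth. Along $\Gamma$ the differential of $\Phi$
in the $L^\C$-direction vanishes. As $s$ is holomorphic, this gives
$\Gamma^*d^c\Phi=d^c\kappa$. Now pull back the identity of Lemma \ref{ddc} by
$\Gamma$.
\end{proof}

\section{Hyper-K\"ahler manifolds with symmetries}\label{estimates}
\subsection{Growth of Killing fields}
The proof of Theorem \ref{growth} is modelled on Liu's proof of the three
circle theorem on K\"ahler manifolds \cite{Liu}, with complex lines replaced by
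quaternionic lines. The second variation argument below is the Hessian
comparison of Kong, Li and Zhou \cite{KLZ}.

Put $I_0=\mathrm{id}$. The sign of the curvature tensor is chosen so that
$R(v,w,w,v)$ is the sectional curvature for orthonormal $v,w$.

\begin{lem}\label{trace}
For tangent vectors $v,w$ at a point of a \hK manifold,
\begin{equation}\label{curv}
\sum_{j=0}^3R(I_jv,w,w,I_jv)=0 .
\end{equation}
If $V$ is a Killing field preserving $I_1,I_2,I_3$, then at points where
$V\ne0$,
\begin{equation}\label{super}
\sum_{j=0}^3\nabla^2\bigl(|V|^{-2}\bigr)(I_jv,I_jv)\le0 .
\end{equation}
\end{lem}
\begin{proof}
The first Bianchi identity and the $I_1$-invariance of $R$ give
\[
R(v,w,w,v)+R(I_1v,w,w,I_1v)=R(v,I_1v,I_1w,w).
\]
The right hand side changes sign if $v$ is replaced by $I_2v$, because
$I_1I_2=-I_2I_1$ and $R(I_2\cdot,I_2\cdot,\cdot,\cdot)=R$. This proves
(\ref{curv}).

Put $u=|V|^2$ and $Av=\nabla_vV$. Since $V$ preserves the parallel tensors
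$I_j$, the endomorphism $A$ commutes with them. As $V$ is a Jacobi field along
every geodesic, we have $\nabla^2u(v,v)=2|Av|^2-2R(v,V,V,v)$. Therefore
\[
\sum_j\nabla^2u(I_jv,I_jv)=8|Av|^2 .
\]
The four vectors $I_jAv$ are orthogonal and of equal length, so
\[
\sum_j du(I_jv)^2=4\sum_jg(I_jAv,V)^2\le4u|Av|^2 .
\]
Now (\ref{super}) follows from
$\nabla^2(u^{-1})=-u^{-2}\nabla^2u+2u^{-3}du\otimes du$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
We may assume $V\not\equiv0$. Put $r=\dist(p,\cdot)$ and fix $r_0>0$. Then
$b=\max_{r\le r_0}|V|$ is positive, since a nonzero Killing field does not
vanish on an open set. Take $k>2$ and put $c=b^{-2}r_0^k$. We claim that
\[
w:=|V|^{-2}-cr^{-k}\ge0\qquad\text{on }\{r\ge r_0\},
\]
where $w=+\infty$ at the zeros of $V$.

Suppose not. We have $w\ge0$ on $\{r=r_0\}$ and $w\ge-cr^{-k}$ everywhere, and
closed balls are compact. Hence $w$ attains a negative minimum at a point $q$
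with $\ell:=r(q)>r_0$ and $V_q\ne0$. Let $\gamma:[0,\ell]\to M$ be a unit speed
minimizing geodesic from $p$ to $q$, and put
$q_j(s)=\exp_q(sI_j\dot\gamma(\ell))$. Put $L_0(s)=\ell+s$. For $j=1,2,3$, let
$L_j(s)$ be the length of the curve
\[
t\longmapsto\exp_{\gamma(t)}\Bigl(\frac{st}{\ell}I_j\dot\gamma(t)\Bigr),
\qquad0\le t\le\ell .
\]
For small $s$ and $j=0,\dots,3$ we have $r(q_j(s))\le L_j(s)$, with equality at
$s=0$. So each of the four functions
\begin{equation}\label{four}
s\longmapsto|V_{q_j(s)}|^{-2}-cL_j(s)^{-k}
\end{equation}
is smooth near $0$ and has a local minimum there.

For $j\ge1$ the field $I_j\dot\gamma$ is parallel and normal to $\gamma$. The
variation formulas give $L_j'(0)=0$ and
\[
L_j''(0)=\frac1{\ell^2}\int_0^\ell
\bigl(1-t^2R(I_j\dot\gamma,\dot\gamma,\dot\gamma,I_j\dot\gamma)\bigr)dt .
\]
By (\ref{curv}), $\sum_{j=1}^3L_j''(0)=3/\ell$. Therefore
\[
\sum_{j=0}^3(L_j^{-k})''(0)=\bigl(k(k+1)-3k\bigr)\ell^{-k-2}
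=k(k-2)\ell^{-k-2}>0 .
\]
Together with (\ref{super}), this shows that the second derivatives at $0$ of
the functions (\ref{four}) have a negative sum. This contradiction proves the
claim. Letting $k\to2$, we get $|V|\le br/r_0$ on $\{r\ge r_0\}$, which is the
asserted monotonicity.

Now let a compact connected group $H$ act on $M$ preserving the \hK structure.
The map $\xi+i\xi'\mapsto\xi^*+I_1\xi'^*$ is an infinitesimal action of
$\fh^\C$ by real holomorphic vector fields. These fields grow at most linearly,
so they are complete. By Palais' theorem \cite{P}, they generate a holomorphic
action of the universal cover of $H^\C$. Since $H\subset H^\C$ is a homotopy
equivalence, the preimage of $H$ in this cover is connected, and hence acts
through the given action of $H$. This preimage contains the kernel of the
covering, so the action descends to $H^\C$.
\end{proof}

\subsection{The complex moment map along gradient lines}
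Let $M,H,\hat\mu$ be as in Section \ref{notation}, and assume that the action
complexifies. Then $\omega_\C$ is $H^\C$-invariant, and $\hat\mu_\C$ is
holomorphic and $H^\C$-equivariant. We shall use the pointwise inequality
\begin{equation}\label{wirtinger}
|\omega_\C(v,w)|^2=g(I_2v,w)^2+g(I_3v,w)^2\le|v|^2|w|^2 .
\end{equation}
The next proposition replaces the assumptions on K\"ahler potentials made in
\cite{Ha}. The integration by parts in its proof is in the spirit of the
Chern--Levine--Nirenberg inequality \cite{CLN}.

\begin{prop}\label{key}
Let $x\in M$ and $\xi\in\fh$. If $\langle\hat\mu_1(e^{it\xi}x),\xi\rangle$ is
bounded above for $t\ge0$, then $\hat\mu_\C(e^{it\xi}x)$ converges as
$t\to\infty$.
\end{prop}
\begin{proof}
The operator $\mathrm{ad}(i\xi)$ on $\fh^\C$ is diagonalizable with real
eigenvalues. If $[i\xi,a]=-\lambda a$, then by equivariance
\[
\langle\hat\mu_\C(e^{it\xi}x),a\rangle
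=e^{\lambda t}\langle\hat\mu_\C(x),a\rangle .
\]
So we take such an $a$ with $\lambda>0$, and have to show that
$c:=\lambda|\langle\hat\mu_\C(x),a\rangle|$ is zero.

Write $\tau=r+it$ and $z=z_1+iz_2$, and define a holomorphic map $F:\C^2\to M$
by $F(\tau,z)=e^{\tau\xi}e^{za}x$. Let $\Phi$ be the Kempf--Ness function of
$\hat\mu_1$, and put
\[
\phi(t,z)=\Phi_x(e^{\tau\xi}e^{za})=\Phi_x(e^{it\xi}e^{za}).
\]
Lemma \ref{ddc} gives $F^*\omega_1=dd^c\phi$. Hence
\[
|F_*\partial_r|^2=\phi_{tt},\qquad|F_*\partial_{z_1}|^2=\Delta\phi,
\]
where $\Delta=\partial_{z_1}^2+\partial_{z_2}^2$. On the other hand, put
$y=e^{za}x$. The invariance of $\omega_\C$ and the equivariance of
$\hat\mu_\C$ give
\[
\omega_\C(F_*\partial_r,F_*\partial_{z_1})=\omega_\C(\xi^*_y,a^*_y)
=\langle\hat\mu_\C(y),[\xi,a]\rangle=i\lambda\langle\hat\mu_\C(x),a\rangle ,
\]
where we used $[\xi,a]=i\lambda a$ and $\Ad_{e^{za}}a=a$. By (\ref{wirtinger}),
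\begin{equation}\label{MA}
\phi_{tt}\,\Delta\phi\ge c^2\qquad\text{on }\R\times\C .
\end{equation}

Next we bound $\phi_t$. By assumption, there is $s\in\R$ with
$\phi(t,0)\le\phi(0,0)+st$ for $t\ge0$. The rays $He^{it\xi}e^{za}$ and
$He^{it\xi}$ are asymptotic, because
\[
\dist(He^{it\xi}e^{za},He^{it\xi})=\dist\bigl(H\exp(ze^{-\lambda t}a),H\bigr).
\]
Thus $\phi(t,z)\le\phi(0,z)+st$ for all $z$ and $t\ge0$, by Lemma \ref{rays}.
Since $\phi$ is convex in $t$, it follows that
$\phi_t(0,z)\le\phi_t(t,z)\le s$. So there is a constant $C_1$ such that
\begin{equation}\label{slope}
|\phi_t|\le C_1,\qquad|\phi|\le C_1(1+t)\qquad(t\ge0,\ |z|\le1).
\end{equation}

Choose a smooth function $\chi\ge0$ on $\C$ with compact support in the unit
disc and integral $1$. Put
\[
E(t)=\int_\C\chi\,\phi_{tt}\,dz_1dz_2,\qquad
D(t)=\int_\C\chi\,\Delta\phi\,dz_1dz_2=\int_\C\phi\,\Delta\chi\,dz_1dz_2 .
\]
Both are nonnegative. By (\ref{slope}), we have $\int_0^\infty E\,dt\le2C_1$
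and $D(t)\le C_2(1+t)$ for some $C_2>0$. By (\ref{MA}) and the Cauchy--Schwarz
inequality, $E(t)D(t)\ge c^2$. Therefore
\[
2C_1\ge\int_0^\infty\frac{c^2}{C_2(1+t)}\,dt,
\]
which forces $c=0$.
\end{proof}

\begin{rem}
The curve $e^{it\xi}x$ itself need not converge, as the standard action of
$SU(2)$ on $\HH\setminus\{0\}$ shows.
\end{rem}

\section{Main results}\label{results}
We now prove Theorem \ref{main}. By Theorem \ref{growth}, we may assume that
the action complexifies. Replacing $\hat\mu$ by $\hat\mu-\zeta$, we may also
assume $\zeta=0$. Put
\[
Z=\mu_\C^{-1}(0)\subset M,\qquad Y=\sigma_\C^{-1}(0)\subset M\times N_G .
\]
Stability refers to $(K,\mu_1)$ for points of $Z$, and to $(H,\sigma_1)$ for
points of $Y$. We denote the quotient maps of Theorem \ref{HL} by
$\pi:Z^{ss}\to X$ and $\pi':Y^{ss}\to X'$.

\subsection{Correspondence of orbits}
The linear map $\fh\to\fg$, $\xi\mapsto\xi_0-\xi_1$, has kernel $\fk$. Let
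$\fp$ be its image, and let $\fm$ be the orthogonal complement of $\fp$. Both
subspaces are invariant under $\Ad_{k_0}$ for $k\in K$.

\begin{lem}\label{closed}
The map $\bar\rho$ is a closed holomorphic embedding. It is surjective if and
only if $\fm=0$.
\end{lem}
\begin{proof}
As the orbit map of $1\in G^\C$, it is an injective immersion. By
(\ref{mostow}), every $h\in H^\C$ can be written as $h'e^{i\xi}k$ with
$h'\in H$, $\xi\in\fk^\perp$ and $k\in K^\C$. Lemma \ref{lower} gives
$\delta(h_0h_1^{-1})\ge|\xi_0-\xi_1|\ge\varepsilon|\xi|$ for a constant
$\varepsilon>0$. So $\bar\rho$ is proper. Its image is a closed submanifold of
complex codimension $\dim\fm$ in the connected manifold $G^\C$.
\end{proof}

By Theorem \ref{kronheimer}, for $\xi\in\fh$ we have
\[
\langle\sigma_\C(x,1,\eta),\xi\rangle
=\langle\hat\mu_\C(x),\xi\rangle+\langle\eta,\xi_0-\xi_1\rangle .
\]
Hence the equation $\sigma_\C(x,1,\eta)=0$ can be solved for $\eta$ if and only
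if $x\in Z$. In that case there is exactly one solution $\eta(x)\in\fp^\C$. It
depends linearly on $\hat\mu_\C(x)$, and the set of all solutions is
$\eta(x)+\fm^\C$. Define
\[
\hat\psi:Z\to Y,\qquad\hat\psi(x)=(x,1,\eta(x)).
\]
For $\fm=0$ this is the map used in \cite{Ha}. It is holomorphic, and it is
$K^\C$-equivariant by the uniqueness of $\eta(x)$. An element of $H^\C$ fixing
$\hat\psi(x)$ fixes $1\in G^\C$, and so lies in $K^\C$. Thus
\begin{equation}\label{samestab}
\Stab(\hat\psi(x))=\Stab(x)\subset K^\C,
\end{equation}
where the first stabilizer is taken in $H^\C$ and the second in $K^\C$.

\begin{prop}\label{orbits}
The sets
\[
Y_1=\{(x,Q,\eta)\in Y;\ Q\in\mathrm{Im}\,\bar\rho\},\qquad
Y_0=H^\C\hat\psi(Z)
\]
are closed $H^\C$-invariant analytic subsets of $Y$. The map
$[h,x,v]\mapsto h\cdot(x,1,\eta(x)+v)$ gives biholomorphisms
\[
H^\C\times_{K^\C}(Z\times\fm^\C)\cong Y_1,\qquad
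H^\C\times_{K^\C}(Z\times\{0\})\cong Y_0 .
\]
If $\bar\rho$ is surjective, then $Y_0=Y$.
\end{prop}
\begin{proof}
By Lemma \ref{closed}, $Y_1$ is a closed analytic subset, and it has an
equivariant holomorphic projection to $H^\C/K^\C$. We have just identified the
fibre over the base point with $Z\times\fm^\C$. So the map is a holomorphic
bijection, and local holomorphic sections of $H^\C\to H^\C/K^\C$ show that its
inverse is holomorphic. The subset $Y_0$ is given by $v=0$. The last assertion
follows from Lemma \ref{closed}.
\end{proof}

\subsection{Correspondence of stability}
Let $\Phi_x:H^\C\to\R$ be the Kempf--Ness function of $\hat\mu_1$. Its
restriction to $K^\C$ is the Kempf--Ness function of $\mu_1$. For $x\in Z$ put
\[
\Psi_x(h)=\Phi_x(h)+\mathcal E\bigl(\rho(h)(1,\eta(x))\bigr),\qquad h\in H^\C .
\]
By Theorem \ref{kronheimer}, the Kempf--Ness function of $\sigma_1$ at
$\hat\psi(x)$ is
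\begin{equation}\label{KNsum}
\Phi_{\hat\psi(x)}=\Psi_x-\mathcal E(1,\eta(x)).
\end{equation}

\begin{lem}\label{directions}
Let $x\in Z$ and $\xi\in\fh$. Then $\Psi_x(e^{it\xi})$ is bounded above on
$t\ge0$ if and only if $\xi\in\fk$ and $\Phi_x(e^{it\xi})$ is bounded above on
$t\ge0$.
\end{lem}
\begin{proof}
The ``only if'' part is the argument of \cite[Proposition 4.3]{Ha}. By
convexity and Lemma \ref{lower},
\[
\Psi_x(e^{it\xi})\ge t\langle\hat\mu_1(x),\xi\rangle
+\tfrac12t^2|\xi_0-\xi_1|^2 .
\]
So an upper bound for the left hand side forces $\xi\in\fk$. It also bounds
$\Phi_x(e^{it\xi})$, since $\mathcal E\ge0$.

Conversely, let $\xi\in\fk$ and let $\Phi_x(e^{it\xi})$ be bounded above. This
function is convex, so its derivative
$\langle\hat\mu_1(e^{it\xi}x),\xi\rangle$ is nonpositive. By Proposition
\ref{key}, $\hat\mu_\C(e^{it\xi}x)$ converges, and hence so does
$\eta(e^{it\xi}x)$. Therefore
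\[
\Psi_x(e^{it\xi})=\Phi_x(e^{it\xi})+\mathcal E\bigl(1,\eta(e^{it\xi}x)\bigr)
\]
is bounded above.
\end{proof}

\begin{prop}\label{stability}
A point $x\in Z$ is polystable if and only if $\hat\psi(x)$ is polystable. The
same holds for semistability.
\end{prop}
\begin{proof}
Assume that one of $x$ and $\hat\psi(x)$ is polystable, and let
$S\subset K^\C$ be their common stabilizer (\ref{samestab}). By Lemma
\ref{stab}, $S=C\exp(i\fc)$ for a compact subgroup $C$ with Lie algebra $\fc$.
By Cartan's fixed point theorem, $C$ fixes a point of $K\backslash K^\C$. So
after moving $x$ in its $K^\C$-orbit we may assume $C\subset K$ and $S=C^\C$.

The functions $\Phi_x$ and $\Phi_{\hat\psi(x)}$ agree on $S$ by (\ref{KNsum}),
and one of them vanishes on $S$ by Lemma \ref{stab}. Hence Proposition
\ref{criterion} applies both to $x$, with $L=K$, and to $\hat\psi(x)$, with
$L=H$. By Lemma \ref{directions}, the two criteria are equivalent. This proves
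the first assertion.

A point is semistable if and only if the closure of its orbit contains a
polystable point. By Proposition \ref{orbits}, the closure of
$H^\C\hat\psi(x)$ is $H^\C\hat\psi(\overline{K^\C x})$. So the second assertion
follows from the first.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{orbits} and \ref{stability} give
$Y_0^{ss}\cong H^\C\times_{K^\C}Z^{ss}$. Hence composition with $\hat\psi$
identifies the $H^\C$-invariant holomorphic maps on $Y_0^{ss}$ with the
$K^\C$-invariant holomorphic maps on $Z^{ss}$. By Theorem \ref{HL} and the
uniqueness of categorical quotients, there is a biholomorphism
\[
\psi:X\to(Y_0\cap\sigma_1^{-1}(0))/H,\qquad\psi\circ\pi=\pi'\circ\hat\psi,
\]
and its target is a closed analytic subset of $X'$.

\medskip
(i) If $\bar\rho$ is surjective, then $Y_0=Y$ and $\psi$ is a biholomorphism
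onto $X'$. Suppose that $\bar\rho$ is not surjective and that
$x\in\mu^{-1}(0)$. Then $\fm\ne0$. Since semistability is an open condition,
$y=(x,1,\eta(x)+v)$ lies in $Y^{ss}$ for a small nonzero $v\in\fm$. The complex
quadratic form on $\fm^\C$ is $K^\C$-invariant, so by Proposition \ref{orbits}
it defines an $H^\C$-invariant continuous function on the closed set $Y_1$.
This function vanishes on $Y_0$ and equals $|v|^2$ at $y$. Thus
$\overline{H^\C y}$ does not meet $Y_0$, and $\pi'(y)\notin\psi(X)$.

\medskip
(ii) Let $x\in\mu^{-1}(0)$, and let $y\in\sigma^{-1}(0)$ represent
$\psi(\pi(x))$. By Proposition \ref{stability}, $y\in H^\C\hat\psi(x)$. By
(\ref{samestab}) and Lemma \ref{stab}, $(K_x)^\C$ and $(H_y)^\C$ are conjugate
in $H^\C$. So their maximal compact subgroups $K_x$ and $H_y$ are isomorphic.

By the slice theorem, the stabilizers of points near a given point are
conjugate to subgroups of its stabilizer. A compact Lie group is not isomorphic
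to a proper closed subgroup of itself. Hence a connected subset of $X$ or $X'$
on which the isomorphism class of the stabilizer is constant lies in one
stratum. This proves (ii).

\medskip
(iii) For polystable $x\in Z$ put
\[
f(x)=\inf_{H^\C}\Psi_x-\inf_{K^\C}\Phi_x .
\]
Both infima are attained, by Proposition \ref{stability}. If $x$ is replaced by
$kx$ with $k\in K^\C$, then both decrease by $\Phi_x(k)$, by (\ref{cocycle}).
So $f$ defines a function on $X$.

We first show that $f$ is continuous. Both infima are upper semicontinuous in
$x$, and the second vanishes on $\mu^{-1}(0)$. Hence $f$ is upper
semicontinuous on $X$. Now let $p_n\to p$ in $X$. As $H$ is compact, after
passing to a subsequence we can lift $\psi(p_n)\to\psi(p)$ to a convergent
sequence $y_n\to y$ in $Y_0\cap\sigma^{-1}(0)$. A local section of
$H^\C\to H^\C/K^\C$ allows us to write $y_n=h_n\hat\psi(x_n)$ and
$y=h\hat\psi(x)$ with $h_n\to h$ and $x_n\to x$. The points $x_n$ and $x$ are
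polystable and represent $p_n$ and $p$. We have
\[
\inf\Psi_{x_n}=\Psi_{x_n}(h_n)\longrightarrow\Psi_x(h)=\inf\Psi_x .
\]
The upper semicontinuity of the second infimum then gives
$\liminf f(p_n)\ge f(p)$. Since this applies to any subsequence of the original
sequence, $f$ is lower semicontinuous.

To compare the forms, we recall the structure of a stratum \cite{DS2,M2}. Its
preimage in the level set of the moment map is a submanifold, on which the
pullback of $\bar\omega_j$ is the restriction of $\omega_j$. Let
$x_0\in\mu^{-1}(0)$ and $C=K_{x_0}$. Let $N$ be the normalizer of $C$ in $K$,
and $M_C$ the \hK submanifold of points whose stabilizer in $K$ is $C$. Near
$\pi(x_0)$, the stratum is the \hK quotient of $M_C$ by the free action of
$N/C$. As for any free \hK quotient \cite{HKLR}, $Z\cap M_C$ is a complex
manifold near $x_0$, and a small complex submanifold $U\subset Z\cap M_C$
through $x_0$, complementary to the $N^\C$-orbit, is mapped by $\pi$
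biholomorphically onto an open subset of the stratum. Each point of $U$ is
carried into $\mu^{-1}(0)\cap M_C$ by an element of $N^\C$, and $N^\C$
normalizes $C^\C$. So all points of $U$ are polystable with stabilizer $C^\C$.

Let $s:U\to M$ be the inclusion, and put $s'=\hat\psi\circ s$. By
(\ref{samestab}) and Proposition \ref{stability}, Proposition \ref{reduced}
applies to both maps. After shrinking $U$, we obtain smooth maps
$\tilde s=g\cdot s$ into $\mu^{-1}(0)$ and $\tilde s'=g'\cdot s'$ into
$\sigma^{-1}(0)$. They lift $\pi|_U$ and $\psi\circ\pi|_U$. Denote the
K\"ahler forms of $M\times N_G$ by $\omega_j'$. In the chart $U$ we have
$\bar\omega_j=\tilde s^*\omega_j$ and
$\psi^*\bar\omega_j'=\tilde s'^*\omega_j'$. Moreover
\[
s'^*\omega_1'=s^*\omega_1+dd^c\mathcal E(1,\eta\circ s).
\]
So Proposition \ref{reduced} and (\ref{KNsum}) give
\[
\bar\omega_1=s^*\omega_1+dd^c\inf_{K^\C}\Phi_{s(\cdot)},\qquad
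\psi^*\bar\omega_1'=s^*\omega_1+dd^c\inf_{H^\C}\Psi_{s(\cdot)},
\]
and both infima are smooth on $U$. Hence $f$ is smooth on the stratum, and
$\psi^*\bar\omega_1'=\bar\omega_1+dd^cf$.

For a tangent vector $v$ of $U$ we have $d\tilde s(v)=g_*(ds(v)+a^*)$ for some
$a\in\fk^\C$. The form $\omega_\C$ is $K^\C$-invariant. The $1$-form
$\omega_\C(a^*,\cdot)=d\langle\mu_\C,a\rangle$ vanishes on the tangent spaces
to $U$ and to the $K^\C$-orbits in $Z$. Thus
$\tilde s^*\omega_\C=s^*\omega_\C$, and in the same way
$\tilde s'^*\omega_\C'=s'^*\omega_\C'$. Finally
$s'^*\omega_\C'=s^*\omega_\C$, because the fibre of $T^*G^\C$ over $1$ is
Lagrangian. This proves (iii).

\medskip
If $\bar\rho$ is surjective and $K$ acts freely on $\mu^{-1}(0)$, then $H$ acts
freely on $\sigma^{-1}(0)$ by (i) and (ii). So $X$ and $X'$ are smooth \hK
manifolds \cite{HKLR}. If $M$ is complete, they are quotients of closed
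submanifolds of complete manifolds by compact groups of isometries, and are
therefore complete.
\end{proof}

\begin{rem}
The holomorphic Poisson bracket on a singular \hK quotient constructed in
\cite{M2} is determined by the holomorphic symplectic forms of the strata. So
$\psi$ is an isomorphism of Poisson spaces when $\bar\rho$ is surjective.
\end{rem}

\section{Examples}\label{examples}
\subsection{Hyper-K\"ahler modifications}
\begin{proof}[Proof of Theorem \ref{modification}]
For $H=G$ and $\rho(h)=(1,h)$, the group $K$ is trivial and $\bar\rho$ is
surjective. So $X=M$ and $X'=M_{\rm mod}$, and Theorem \ref{main} gives the
assertion for $I_1$. The group $SO(3)$ acts isometrically on $N_G$ by rotating
$(T_1,T_2,T_3)$. This action commutes with $G\times G$, and it rotates the
complex structures and the components of $\nu$. Hence the construction of
$M_{\rm mod}$ commutes with a rotation of the frame $(I_1,I_2,I_3)$. Since
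completeness does not depend on the frame, Theorem \ref{main} applies to every
$\sum_jy_jI_j$.
\end{proof}

\subsection{Quotients by subgroups}
Let $M$ be complete with a tri-Hamiltonian $G$-action, and let $K\subset G$ be
a closed connected subgroup. Let $H=G\times K$ act on $M$ through the first
factor, and let $\rho:G\times K\to G\times G$ be the inclusion. Then
$\{h;\ h_0=h_1\}$ is the diagonal copy of $K$, and $\bar\rho$ is surjective.
Every central level for $K$ is of the form $\iota^*\zeta$. Thus every \hK
quotient of $M$ by $K$ has a Taub-NUT deformation attached to $G$, and the two
are isomorphic as stratified holomorphic symplectic spaces.

For instance, $M$ can be a regular semisimple coadjoint orbit of $G^\C$ with
Kronheimer's metric \cite{K2}, a hypertoric manifold of infinite topological
type \cite{AKL,DS4}, or a product of such manifolds. The manifolds of infinite
topological type are not algebraic varieties.

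\subsection{The unit ball}\label{ball}
We finally show that the assumption on $M$ in Theorem \ref{main} cannot be
omitted. Let $H=G=U(1)$ act on $\HH=\C^2$ by $h(z,w)=(hz,h^{-1}w)$, with
$\hat\mu(0)=0$. Let $\rho(h)=(h,1)$ and $\zeta=0$, and give $i\in\fg$ length
$1$. Then $K$ is trivial and $\bar\rho$ is surjective.

Each point of $N_G$ is represented by a constant $T$, and $Q=\exp(T_0+iT_1)$.
The equation $\sigma=0$ determines $T_1,T_2,T_3$ from $(z,w)$. In particular
$T_1=iy$ with $y=\frac12(|z|^2-|w|^2)$. Using the $H$-action we can make
$T_0=0$, and then $Q=e^{-y}$. In this way $X'$ is parametrized by $(z,w)$, and
$\psi^{-1}$ becomes
\[
\Theta(z,w)=Q^{-1}(z,w)=(e^{y}z,e^{-y}w).
\]
These are LeBrun's coordinates on the Taub-NUT space \cite{L}.

Now take for $M$ the open unit ball $B\subset\C^2$. Then $X=B$, and $X'$ is
biholomorphic to $D=\Theta(B)$. This is a bounded domain which contains $0$ and
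is invariant under the standard torus action. Suppose that $D$ is biholomorphic
to $B$. Since $B$ is homogeneous, there is a biholomorphism fixing $0$, and it
is linear by Cartan's theorem on circular domains. The torus invariance then
gives $D=\{a|z|^2+b|w|^2<1\}$ for some $a,b>0$.

The domain $D$ meets each coordinate axis in a disc of radius $e^{1/2}$, so
$a=b=e^{-1}$. On the other hand, $\Theta$ preserves the sign of $|z|-|w|$ and
is the identity on $\{|z|=|w|\}$, so $a+b=2$. This is a contradiction. Hence
$X$ and $X'$ are not biholomorphic.

\begin{thebibliography}{99}
\bibitem{AKL} M. T. Anderson, P. B. Kronheimer and C. LeBrun, Complete
Ricci-flat K\"ahler manifolds of infinite topological type, \emph{Comm. Math.
Phys.} 125 (1989).
\bibitem{B} R. Bielawski, Complete hyper-K\"ahler $4n$-manifolds with a local
tri-Hamiltonian $\R^n$-action, \emph{Math. Ann.} 314 (1999).
\bibitem{BG} O. Biquard and P. Gauduchon, Hyper-K\"ahler metrics on cotangent
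bundles of Hermitian symmetric spaces, in \emph{Geometry and Physics (Aarhus,
1995)}, Dekker, 1997.
\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric Spaces of
Non-Positive Curvature}, Springer, 1999.
\bibitem{CLN} S. S. Chern, H. I. Levine and L. Nirenberg, Intrinsic norms on a
complex manifold, in \emph{Global Analysis}, Univ. Tokyo Press, 1969.
\bibitem{D} A. Dancer, Dihedral singularities and gravitational instantons,
\emph{J. Geom. Phys.} 12 (1993).
\bibitem{DS1} A. Dancer and A. Swann, Hyperk\"ahler metrics associated to
compact Lie groups, \emph{Math. Proc. Cambridge Philos. Soc.} 120 (1996).
\bibitem{DS2} A. Dancer and A. Swann, The geometry of singular quaternionic
K\"ahler quotients, \emph{Internat. J. Math.} 8 (1997).
\bibitem{DS3} A. Dancer and A. Swann, Non-Abelian cut constructions and
hyperk\"ahler modifications, arXiv:1002.1837.
\bibitem{DS4} A. Dancer and A. Swann, Hypertoric manifolds and hyperK\"ahler
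moment maps, arXiv:1607.04078.
\bibitem{GRG} G. W. Gibbons, P. Rychenkova and R. Goto, Hyper-K\"ahler quotient
construction of BPS monopole moduli spaces, \emph{Comm. Math. Phys.} 186
(1997).
\bibitem{Ha} K. Hattori, A generalization of Taub-NUT deformations,
arXiv:1301.5424.
\bibitem{HL} P. Heinzner and F. Loose, Reduction of complex Hamiltonian
$G$-spaces, \emph{Geom. Funct. Anal.} 4 (1994).
\bibitem{HMP} P. Heinzner, L. Migliorini and M. Polito, Semistable quotients,
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 26 (1998).
\bibitem{HKLR} N. J. Hitchin, A. Karlhede, U. Lindstr\"om and M. Ro\v{c}ek,
Hyperk\"ahler metrics and supersymmetry, \emph{Comm. Math. Phys.} 108 (1987).
\bibitem{KLM} M. Kapovich, B. Leeb and J. Millson, Convex functions on
symmetric spaces, side lengths of polygons and the stability inequalities for
weighted configurations at infinity, \emph{J. Differential Geom.} 81 (2009).
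\bibitem{KLZ} S. Kong, P. Li and D. Zhou, Spectrum of the Laplacian on
quaternionic K\"ahler manifolds, \emph{J. Differential Geom.} 78 (2008).
\bibitem{K1} P. B. Kronheimer, A hyperk\"ahler structure on the cotangent
bundle of a complex Lie group, preprint (1988), arXiv:math/0409253.
\bibitem{K2} P. B. Kronheimer, A hyper-K\"ahlerian structure on coadjoint
orbits of a semisimple complex group, \emph{J. London Math. Soc.} 42 (1990).
\bibitem{L} C. LeBrun, Complete Ricci-flat K\"ahler metrics on $\C^n$ need not
be flat, \emph{Proc. Sympos. Pure Math.} 52, Part 2 (1991).
\bibitem{Liu} G. Liu, Three-circle theorem and dimension estimate for
holomorphic functions on K\"ahler manifolds, \emph{Duke Math. J.} 165 (2016).
\bibitem{M1} M. Mayrand, Kempf--Ness type theorems and Nahm equations,
\emph{J. Geom. Phys.} 136 (2019), arXiv:1809.04518.
\bibitem{M2} M. Mayrand, Stratification of singular hyperk\"ahler quotients,
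\emph{Complex Manifolds} 9 (2022), arXiv:1807.05992.
\bibitem{Mu} I. Mundet i Riera, A Hilbert--Mumford criterion for polystability
in Kaehler geometry, \emph{Trans. Amer. Math. Soc.} 362 (2010).
\bibitem{NT} H. Nakajima and Y. Takayama, Cherkis bow varieties and Coulomb
branches of quiver gauge theories of affine type $A$, \emph{Selecta Math.} 23
(2017).
\bibitem{P} R. S. Palais, A global formulation of the Lie theory of
transformation groups, \emph{Mem. Amer. Math. Soc.} 22 (1957).
\bibitem{T} A. Teleman, Symplectic stability, analytic stability in
non-algebraic complex geometry, \emph{Internat. J. Math.} 15 (2004).
\end{thebibliography}

\end{document}
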